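\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\sl #2}\par\medskip}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}
\newcommand{\bU}{\mathbf U}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bg}{\mathbf g}\newcommand{\bu}{\mathbf u}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fo}{\mathfrak o}
\newcommand{\fz}{\mathfrak z}\newcommand{\so}{\mathfrak{so}}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\geom}{\mathrm{geom}}\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
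\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Waldspurger's integral formula for an $\epsilon$ factor\\ as a Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, $\psi$ a nontrivial character of $F$, and $\nu\in F^\times$. Let $W\subset V$ be $F$-vector spaces of dimensions $m\ge0$ and $d=m+2r+1$. Put $G=GL(V)$ and $H=GL(W)$. The nondegenerate bilinear forms on $V$ and on $W$ make up twisted groups $\tilde G$ and $\tilde H$. On a complement of $W$ fix a symmetric form $\zeta$ which is the sum of $r$ hyperbolic planes and the line $\langle2\nu\rangle$, and embed $\tilde H$ in $\tilde G$ by $y\mapsto y\oplus\zeta$.

Let $\pi$ and $\rho$ be irreducible, tempered, self-dual representations of $G$ and $H$, with extensions $\tilde\pi$ and $\tilde\rho$ to the twisted groups. Two numbers are attached to these data. The first is
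$$\epsilon_\nu(\tilde\pi,\tilde\rho)=w(\tilde\pi)\,w(\tilde\rho)\,\omega_\pi((-1)^{[m/2]}2\nu)\,\omega_\rho((-1)^{1+[d/2]}2\nu)\,\epsilon(1/2,\pi\times\rho,\psi).$$
Here $\omega_\pi,\omega_\rho$ are the central characters, and the factors $w$ equal $1$ for the Whittaker-normalized extensions. The second is
$$\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)=\sum_{\tilde T}|W(H,\tilde T)|^{-1}\int_{\tilde T_{/\theta}}c_{\tilde\pi}(t)\,c_{\tilde\rho}(t)\,D^{\tilde H}(t)\,\Delta_r(t)\,dt .$$
The sum runs over certain anisotropic twisted tori of $\tilde H$, not necessarily maximal, and $c_{\tilde\pi},c_{\tilde\rho}$ are leading coefficients in the local expansions of the twisted characters. Full definitions are in 2.1 and 2.2. We give a new proof of Theorem 7.1 of [W1].

\stmt{Theorem (Waldspurger)}{The integrals defining $\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)$ converge absolutely, and
$$\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)=\epsilon_\nu(\tilde\pi,\tilde\rho).$$}

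The proof in [W1] computes the limit of a truncated integral in two ways. It uses weighted orbital integrals and weighted characters, the Plancherel formula, estimates for Harish-Chandra's $\Xi$ function, the twisted local trace formula and pseudo-coefficients. It also uses the integral formula for orthogonal Lie algebras, [W2, Theorem 7.9]. The later formulas of this kind in [BP1], [BP2] and [L] likewise come from local trace formulas. None of these tools is needed below. From [W2] and [W3] we take only general facts on quasi-characters, and we assume no result of [W1].

The argument is as follows. Neither side changes when a representation $\tau$ is replaced by the induced representation $1\times\tau\times1$, so we may assume that $d$ is even and $m=d-1$. For an invariant distribution $\Theta$ on $\tilde G\times\tilde H$, we define a finite alternating sum $L_n(\Theta)$ of mean values of $\Theta$ on compact open sets. It is indexed by simplices of the building of $H$, and $n$ is a congruence level. This sum is a Lefschetz number. For the character of $\tilde\pi\otimes\tilde\rho$ it equals $\epsilon_\nu(\tilde\pi,\tilde\rho)$. For any $\Theta$, it is constant in $n$ \emph{as soon as $n$ reaches the level of $\Theta$}.

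This sharp bound is what replaces the trace formula. We apply it to test quasi-characters concentrated at scale $\varpi^k$ around a semisimple point. Their level is $k+O(1)$, so we may take $n=k+O(1)$. At that scale the group can be replaced by its Lie algebra, and the alternating sum becomes the Euler characteristic of a convex set. An induction on centralizers and a computation with skew-symmetric matrices then identify $\lim L_n$ with the geometric expression, on all quasi-characters.

Several ingredients are borrowed. Prasad [P] proposed that integral formulas of this type compute Euler--Poincar\'e characteristics. R.~Chen [Ch] deduced this for the Gan--Gross--Prasad models from the known integral formulas; we argue in the opposite direction. The complex is that of Schneider--Stuhler [SS] and Meyer--Solleveld [MS], and the convexity argument in 5.2 is Kottwitz's [K1]. Lemma 3.2 is an explicit case of the wavefront lemma (compare [SV], and [AS] for finite generation), based on a Cartan decomposition of the type found in [MuS] and [KMS]. Lemma 4.1 is the easy, tempered case of a theorem of Chan and Savin [CS]. Lemmas 2.3 and 4.2 are special cases of computations in [W1, 2.5, 5.5, 7.2]. Reducing to regular germs by descent and homogeneity, and counting orbits after a Fourier transform, are ideas of [W2] and [BP2]; see also [NV].

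Section 1 fixes notation and states the standard results that we use. Section 2 defines the two sides and reduces to corank one. The Lefschetz formula is proved in Section 3 and related to the $\epsilon$ factor in Section 4. Section 5 treats the test quasi-characters, Section 6 the geometric side, and Section 7 concludes.

\medskip\noindent{\bf Remark on a convention.} For the choice of a regular nilpotent orbit in an even orthogonal Lie algebra, [W1, 3.2] refers to [W2]. We spell the choice out in 1.3: the parameter is the value of the form on the middle vector of the long Jordan block. This is the orbit of the Bessel character, as Rodier's theorem requires in the case $\dim W=1$ of [W2]. It contains the element $\Xi$ of [W1, 3.5] when $W''$ is a line. The informal description in the introduction of [W1] puts the parameter on the block of size one. That gives a different orbit in general, and we take it to be a slip.

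\section{Notation and standard results}

\subsection{General notation}

We write $\fo$, $\varpi$, $\val$ and $|\cdot|$ for the integers, a uniformizer, the valuation and the absolute value of $F$. Algebraic groups are identified with their groups of $F$-points. The Haar probability measure of a compact group $J$ is denoted by $e_J$. We use Hensel's lemma in the following form.

\smallskip
(1) Let $p$ be an analytic submersion from a compact open subset of an $F$-vector space to another vector space, and let $\Lambda$ be a lattice in the first space. Then $dp_y(\Lambda)$ is locally constant in $y$. For all large $n$ and all $y$, the map $p$ carries the Haar probability measure of $y+\varpi^n\Lambda$ to that of $p(y)+\varpi^ndp_y(\Lambda)$.

\subsection{Twisted linear groups}

We identify $\tilde G$ with $\mathrm{Isom}(V,V^*)$ and put $gxg'={}^tg^{-1}\circ x\circ g'$. For $x\in\tilde G$, define $\theta_x$ by $xg=\theta_x(g)x$, and put $x^\natural={}^tx^{-1}x\in G$. Then $\theta_x^2$ is conjugation by $x^\natural$.

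Let $x$ be semisimple. Then $x=x'\oplus x''$ on $V'\oplus V''$, where $V'$ and $V''$ are the image and the kernel of $x^\natural-1$. The dimension of $V'$ is even and $x''$ is symmetric. The centralizer of $x$ is the product of $O(x'')$ and the centralizer of $x'$. The latter is connected reductive, and its centre contains $x'^\natural$. Put $D(x)=D^{\tilde G}(x)=|\det(1-\theta_x)_{\fg/\fg_x}|$ and $\delta(x')=|\det(1-x'^\natural)|$. Decomposing $\fg$ into blocks gives
$$D(x)=D(x')\,|2|^{e(e+1)/2}\,\delta(x')^e,\qquad e=\dim V''.\leqno(1)$$

We recall Harish-Chandra's descent; see [C] and [W2, 3.1]. Let $\tilde\bG$ be a product of such twisted groups. Let $x\in\tilde\bG$ be semisimple, with centralizer $\bZ$, and let $\bg_x$ be the Lie algebra of $\bZ$. Let $\omega\subset\bg_x$ be the open and closed set defined by a small enough bound on the eigenvalues. Then $(g,X)\mapsto g^{-1}xe^Xg$ identifies $\bZ\backslash(\bG\times\omega)$ with an open and closed subset $\Omega$ of $\tilde\bG$, with Jacobian $D(x)$. For semisimple $X\in\omega$, the centralizer of $xe^X$ is that of $X$ in $\bZ$, and $D(xe^X)=D(x)D(X)$, where $D(X)$ is the discriminant in $\bg_x$. The sets $\Omega$ form a basis of compact open sets for a Hausdorff topology on the set of semisimple classes. Partitions of unity refer to this topology.

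\subsection{Lie algebras}

Let $\fm$ be one of the reductive Lie algebras that occur as centralizers, or a factor of one. Fourier transforms are taken with respect to the trace form and a character $\psi_0$ of conductor $\fo$. Lie algebras carry self-dual measures, which are transferred to groups by the exponential. Adjoint orbits carry their self-dual symplectic (Liouville) measures, as in [W2, 1.2]. On the set of regular semisimple classes, let $d^\flat Y$ be the measure given locally by $D(Y)^{1/2}dY$ on Cartan subalgebras. Weyl's formula says that the Haar measure of $\fm$ is the integral of the Liouville measures against $d^\flat Y$.

For a nilpotent orbit $\cO$, let $\hat j_\cO$ be the Fourier transform of its measure. A \emph{quasi-character} on $\fm$ is an invariant function $\Psi$ which, near each semisimple $X$, has an expansion $\Psi(X+Y)=\sum_\cO c_{\Psi,\cO}(X)\hat j_\cO(Y)$. Here $Y\in\fm_X$, and $\cO$ runs over the nilpotent orbits of $\fm_X$. We abbreviate $c_{\Psi,\cO}(0)$ to $c_\cO(\Psi)$. Let $\cS(\fm)$ be the space of invariant locally constant functions on $\fm$ whose support is compact modulo conjugation and consists of regular semisimple elements.

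For the first two facts, see [HC] and [W2, 2.6 and \S4].

\smallskip
(1) The function $\hat j_\cO$ is a quasi-character, invariant under translation by the centre. For every square $\lambda$ we have $\hat j_\cO(\lambda^{-1}X)=|\lambda|^{\dim\cO/2}\hat j_\cO(X)$.

\smallskip
(2) For $\Phi\in\cS(\fm)$, the transform $\hat\Phi$ is a quasi-character, and $c_\cO(\hat\Phi)=\int\Phi(Y)\Gamma_\cO(Y)\,d^\flat Y$, where the $\Gamma_\cO$ are the normalized Shalika germs. These germs are linearly independent, so every family $(c_\cO)$ arises from some $\Phi$.

\smallskip
(3) (Kostant, Shelstad; see [Sh], [K2, \S\S2.4, 5].) Let $\cO$ be regular. Complete $N\in\cO$ to an $\mathfrak{sl}_2$-triple, and let $\mathfrak b$ be the resulting Borel subalgebra opposite to the one containing $N$. For each regular value of the invariant polynomials, $N+\mathfrak b$ meets exactly one class with these invariants. The germ $\Gamma_\cO$ is the characteristic function of the classes that meet $N+\mathfrak b$.

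\smallskip
(4) Parabolic induction commutes with the Fourier transform. Let $\mathfrak l+\mathfrak n$ be a parabolic subalgebra, $\Psi$ a quasi-character on $\mathfrak l$, and $\cO$ a regular orbit of $\fm$. Then $c_\cO(\Ind\Psi)=c_{\cO'}(\Psi)$, where $\cO'$ is the regular orbit of $\mathfrak l$ such that $\cO$ meets $\cO'+\mathfrak n$ ([W3, Lemme 2.3]).

\smallskip
A split odd orthogonal Lie algebra has a single regular nilpotent orbit $\cO_\reg$, and its measure is induced from the split Cartan subalgebra. Thus (4) gives:

\smallskip
(5) In such an algebra, $\hat j_{\cO_\reg}$ vanishes near every element having an eigenvalue outside $F$. So does $\hat\Phi$, if $\Phi\in\cS$ is supported on split elements.

\smallskip
Let $q$ be a symmetric form of dimension $2l+2$ in the Witt class of $\langle a,\mu\rangle$. We denote by $\cO_\mu$ the orbit of those regular nilpotent $N\in\so(q)$ for which $q(N^lu,N^lu)=\mu$ for some vector $u$. It is stable under $O(q)$. If $\dim q\le2$, then $\cO_\mu=\{0\}$. The orbits $\cO_\mu$ and $\cO_\reg$ are stable under all scalars, so their coefficients depend neither on $\psi_0$ nor on the scaling of the trace form.

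\subsection{Quasi-characters on twisted groups}

Quasi-characters on $\tilde\bG$ are defined in the same way, by expansions $\Theta(xe^X)=\sum_\cO c_{\Theta,\cO}(x)\hat j_\cO(X)$ near $0\in\bg_x$. Those supported in $\Omega$ correspond to the $\bZ$-invariant quasi-characters on $\bg_x$ supported in $\omega$.

An extension of a representation $\pi$ of $G$ is a map $\tilde\pi$ from $\tilde G$ to invertible operators such that $\tilde\pi(gxg')=\pi(g)\tilde\pi(x)\pi(g')$. If $\pi$ is irreducible, the twisted character $\Theta_{\tilde\pi}$ is a quasi-character ([C, Theorems 2 and 3]).

\section{The two sides of the formula}

\subsection{The $\epsilon$ factor}

Given a basis $(v_i)$ of $V$, define $\bt_d\in\tilde G$ by $\bt_d(v_i)=(-1)^{i+[(d+1)/2]}v^*_{d+1-i}$. The corresponding involution $\theta_d$ preserves the upper unipotent group and its character $\xi(u)=\psi(\sum u_{i,i+1})$. So $\tilde\pi(\bt_d)$ multiplies the Whittaker functional of $\pi$ by a scalar. This scalar is $w(\tilde\pi)$, and it does not depend on the basis. In dimension $0$, all the factors $w$, $\omega$ and $\epsilon$ equal $1$.

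It is convenient to order the two representations by parity. Let $\tilde\pi_0$ be the one for the space of even dimension $d_0$, and $\tilde\pi_1$ the one for the space of odd dimension $d_1$. Put $\mu=2\nu$ if $d_0>d_1$, and $\mu=-2\nu$ otherwise. In both cases
$$\epsilon_\nu(\tilde\pi,\tilde\rho)=w(\tilde\pi_0)w(\tilde\pi_1)\,\omega_{\pi_0}((-1)^{[d_1/2]}\mu)\,\omega_{\pi_1}((-1)^{1+d_0/2}\mu)\,\epsilon(1/2,\pi_0\times\pi_1,\psi).\leqno(1)$$

\subsection{The geometric term}

Let $\cC$ be the set of classes of semisimple elements $t=t'\oplus t''$ of $\tilde H$ such that the centralizer $T_t$ of $t'$ is an anisotropic torus, and $SO(t'')$ and $SO(t''\oplus\zeta)$ are quasi-split. The maps $s\mapsto ts$, for $s\in T_t$ near $1$, are charts of $\cC$. Let $dt$ be the measure that corresponds in these charts to $e_{T_t}$.

The quasi-splitness condition means that, of the two forms $t''$ and $t''\oplus\zeta$, the odd-dimensional one has Witt class $\langle a\rangle$ for some $a$. The other then has Witt class $\langle a,\mu\rangle$. Let $c_{\tilde\pi_1}(t)$ and $c_{\tilde\pi_0}(t)$ be the coefficients of $\cO_\reg$ and $\cO_\mu$ in the expansions of the two characters at $t$. Put $\Delta_r(t)=|2|^{r^2+r+r\dim t''}\delta(t')^r$. Then
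$$\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)=\int_\cC[O(t''):SO(t'')]^{-1}c_{\tilde\pi}(t)\,c_{\tilde\rho}(t)\,D^{\tilde H}(t)\,\Delta_r(t)\,dt.\leqno(1)$$

The reader may take (1) as the definition. Let us check that it agrees with [W1]. The twisted tori used there are the sets $\tilde T=Tt'\oplus t''$, where $T$ is the centralizer of $T_t$ in $GL(W')$. The space $\tilde T_{/\theta}$ is the quotient by $T$-conjugation, with the same local measure as ours, and $W(H,\tilde T)$ is the normalizer of $\tilde T$ modulo $T\times SO(t'')$. A generic element determines its torus. So, up to null sets, $\cC$ is the disjoint union of the quotients of the $\tilde T_{/\theta}$ by the groups $W(H,\tilde T)$, and the generic stabilizer is $O(t'')/SO(t'')$. This gives (1). The $\tilde T_{/\theta}$ are compact and finite in number, so $\cC$ is relatively compact among semisimple classes.

We now make (1) symmetric. Let $\tilde\tau$ be $\tilde\pi_0$ or $\tilde\pi_1$, and let $\kappa$ be the Witt class $\langle a,\mu\rangle$ or $\langle a\rangle$ accordingly. If $\kappa$ contains a form $q$ such that $t'\oplus q$ has the dimension belonging to $\tau$, put
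$$\gamma_{\tilde\tau}(t',\kappa)=[O(q):SO(q)]^{-1}\,|2|^{-(\dim q)/4}\,D(t'\oplus q)^{1/2}\,c_{\tilde\tau}(t'\oplus q).$$
Otherwise put $\gamma_{\tilde\tau}(t',\kappa)=0$. By 1.2(1),
$$D^{\tilde H}(t)\Delta_r(t)=|2|^{-(\dim t''+r+1)/2}\,\delta(t')^{-1/2}\,D^{\tilde G}(t)^{1/2}D^{\tilde H}(t)^{1/2}.$$
Hence
$$\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)=2\,|2|^{-1/4}\sum_{a\in F^\times/F^{\times2}}\int\gamma_{\tilde\pi_0}(t',\langle a,\mu\rangle)\,\gamma_{\tilde\pi_1}(t',\langle a\rangle)\,\delta(t')^{-1/2}dt'.\leqno(2)$$
The integral is over the classes of semisimple forms $t'$, of any dimension, with $\delta(t')\neq0$ and with an anisotropic torus as centralizer.

\subsection{Reduction to corank one}

Let $\tau$ be an irreducible tempered self-dual representation of $GL_j$, with extension $\tilde\tau$. The normalized induced representation $\tau^+=1\times\tau\times1$ of $GL_{j+2}$ is again irreducible, tempered and self-dual. We extend it by $(\tilde\tau^+(\bt_{j+2})f)(g)=\tilde\tau(\bt_j)f(\theta_{j+2}(g))$. Note that $\bt_{j+2}$ restricts to $\bt_j$ on the middle block.

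\stmt{Lemma}{For fixed $\mu$, the right-hand sides of 2.1(1) and 2.2(2) do not change when one $\tilde\pi_i$ is replaced by $\tilde\pi_i^+$.}

\pf Let $\tau$ be the representation that is replaced, and $\tau'$ the other one. The Whittaker functional of $\tau^+$ is the Jacquet integral $\int_U\phi(f(su))\xi(u)^{-1}du$. Here $\phi$ is the Whittaker functional of $\tau$, $U$ is the unipotent radical, and $s$ is the transposition $(1,j+2)$. The automorphism $\theta_{j+2}$ preserves $du$ and $\xi$, and it fixes $s$ up to $\diag(\pm1,1,\dots,1,\pm1)$. So $w(\tilde\tau^+)=w(\tilde\tau)$. By multiplicativity ([JPSS, \S\S3, 8]), the $\epsilon$ factor is multiplied by $\epsilon(1/2,\tau',\psi)^2=\omega_{\tau'}(-1)$. This cancels the change of sign inside $\omega_{\tau'}$ in 2.1(1).

It remains to show that $\gamma_{\tilde\tau^+}=\gamma_{\tilde\tau}$. Van Dijk's formula for induced characters (see [HL, Part I] for twisted groups) is a sum over fixed flags. For generic $y$ it reads
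$$D(y)^{1/2}\Theta_{\tilde\tau^+}(y)=|2|^{1/2}\sum_ID(y_I)^{1/2}\Theta_{\tilde\tau}(y_I).$$
Here $I$ runs over the isotropic eigenlines of $y^\natural$, and $y_I$ is the form induced on $I^\perp/I$. The factor $|2|$ is the discriminant of the twisted block $GL_1\times GL_1$.

Take $y=(t'\oplus q^+)e^X$ with $X=(X',X'')$ small. There are no eigenlines in the space of $t'$, because the centralizer of $t'$ is anisotropic. So $I$ runs over the isotropic eigenlines of $X''\in\so(q^+)$. If $q^+$ has no isotropic line, both $\gamma$'s vanish. Otherwise $q^+$ is the sum of a form $q$ and a hyperbolic plane.

If $q\ne0$, the sum is parabolic induction from $\mathfrak{gl}_1\oplus\so(q)$ to $\so(q^+)$. Extending a Jordan chain at both ends keeps its middle vector, so the chosen regular orbits correspond as in 1.3(4). Hence $D^{1/2}c$ is multiplied by $|2|^{1/2}$. If $q=0$, there are two lines, so $D^{1/2}c$ is multiplied by $2|2|^{1/2}$, while the index $[O:SO]$ doubles. In both cases $\gamma$ is unchanged. $\square$

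\medskip
Applying the lemma repeatedly, we may assume that $d_0=d_1+1$. \emph{From now on $d$ is even, $m=d-1$, $V=W\oplus Fv_d$, and $\tilde H$ is embedded in $\tilde G$ by $y\mapsto y\oplus\langle\mu\rangle$, where $\mu=2\nu$.} We fix a basis $v_1,\dots,v_m$ of $W$. We put $\bG=G\times H$ and $\tilde\bG=\tilde G\times\tilde H$, and we embed $H$ and $\tilde H$ diagonally. The second projection shows that two elements of $\tilde H$ which are conjugate under $\bG$ are conjugate under $H$.

\section{A Lefschetz formula}

\subsection{The numbers $L_n(\Theta)$}

The vertices of the building of $PGL(V)$ are the homothety classes of lattices $R\subset V$. An element $y\in\tilde G$ acts on the building by sending $R$ to the dual of $yR$. Let $\cX$ be the full subcomplex on the lattices such that $R=(R\cap W)\oplus(R\cap Fv_d)$. For $A\in\End(V)$, let $\cX(A)\subset\cX$ be the full subcomplex on those that also satisfy $AR\subset R$. In any apartment, stability under an endomorphism defines an intersection of half-apartments. Since $\cX$ is defined by stability under a projector, both $\cX$ and $\cX(A)$ are convex.

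The complex $\cX$ is stable under $H$ and $\tilde H$, and $H$ has finitely many orbits of simplices. The stabilizer $H_\sigma$ of a simplex $\sigma$ is compact and open, and it fixes $\sigma$ pointwise. The stabilizer $\tilde H_\sigma$ in $\tilde H$ is either empty or a coset $yH_\sigma$. In the second case put
$$\varepsilon_\sigma=(-1)^{\dim\sigma}\,\mathrm{sgn}(y|\sigma)=(-1)^{\dim\sigma^y},$$
where $\mathrm{sgn}(y|\sigma)$ is the sign of the permutation of the vertices and $\sigma^y$ is the fixed set.

For $n\ge1$, let $U^n_\sigma\subset G$ be the product of the groups $1+\varpi^n\End(R)$ over the vertices $R$ of $\sigma$. Put
$$\bU^n_\sigma=U^n_\sigma\times(U^n_\sigma\cap H)=1+\varpi^n\bu_\sigma,\qquad\bu_\sigma=\sum_{R\in\sigma}\End(R)\oplus\End(R\cap W).$$
For an invariant distribution $\Theta$ on $\tilde\bG$, define
$$L_n(\Theta)=\sum_{\sigma\in H\backslash\cX,\ \tilde H_\sigma\ne\emptyset}\varepsilon_\sigma\cdot\big(\text{mean value of $\Theta$ on $\tilde H_\sigma\bU_\sigma^n$}\big).$$

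\subsection{A lemma on congruence subgroups}

Put $K=GL_d(\fo)$, and let $K_n$ be its principal congruence subgroup of level $n$. Put $K^H=K\cap H$, $K_n^H=K_n\cap H$, $\bK=K\times K^H$ and $\bK_n=K_n\times K_n^H$.

\stmt{Lemma}{For every $g\in G$ there is $h\in H$ such that $hK_nh^{-1}\subset K_n^H\cdot gK_ng^{-1}$ for all $n\ge1$.}

\pf We may replace $g$ by any element of $K^HgK$. By elementary divisors, assume that the first $m$ rows of $g$ are $(\diag(\varpi^{a_i})\mid0)$ with $a_1\le\dots\le a_m$. Let $b_1,\dots,b_d$ be the valuations of the entries of the last row. Among the representatives of this shape, choose one with $\sum b_i$ minimal.

Let $i\le m$. Without changing the shape, we can add column $d$ to column $i$. We can also add $c$ times another column $j\le m$ to column $i$, provided that $\val c\ge\max(0,a_i-a_j)$, since a row operation in $K^H$ then restores the shape. Minimality therefore gives $b_i\le b_d$ and $b_i\le b_j+\max(0,a_i-a_j)$. So both $(b_i)_{i\le d}$ and $(a_i-b_i)_{i\le m}$ are nondecreasing. After rescaling by units,
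$$g=h\eta h_1,\qquad h=\diag(\varpi^{a_i-b_i})\in H,\quad h_1=\diag(\varpi^{b_i})\in G,$$
where $\eta$ is the identity matrix with its last row replaced by $(1,\dots,1)$.

Let $B^-_n$ be the lower triangular subgroup of $K_n^H$, and $B_n^+$ the upper triangular subgroup of $K_n$. The monotonicity gives $hB_n^-h^{-1}\subset K_n^H$ and $h_1^{-1}B_n^+h_1\subset K_n$. Moreover $B_n^-\eta B_n^+=K_n\eta$. Indeed, every element of $K_n\eta=\eta K_n$ lies in $uB_n^+$ for a lower unipotent $u\equiv\eta\bmod\varpi^n$. If $u_0\in H$ is the upper left block of $u$, and $z$ is the diagonal matrix made from the last row of $u$, then $u=u_0z^{-1}\eta z$. Hence $K_n^HgK_n\supset hK_n\eta h_1=hK_nh^{-1}g$. $\square$

\subsection{$L_n$ as a Lefschetz number}

Say that a smooth representation of $\bG$ has \emph{level $\le n$} if it is generated by its $\bK_n$-fixed vectors. By [B, 3.9], these representations form a direct factor of the category, whose complement consists of those with no nonzero $\bK_n$-fixed vector. Let $E_n$ be the corresponding idempotent of the Bernstein centre. It acts on $\cH=C_c^\infty(\bG)$ and on the $\cH$-bimodule $\tilde\cH=C_c^\infty(\tilde\bG)$. It commutes with translation by $\tilde\bG$, because the automorphisms $\theta_y$ preserve the conjugacy class of $\bK_n$. Say that a distribution $\Theta$ on $\tilde\bG$ has level $\le n$ if $\Theta\circ E_n=\Theta$.

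\stmt{Proposition}{(i) Let $\Pi$ be an irreducible representation of $\bG$ of level $\le n$, with an extension $\tilde\Pi$. Let $\vartheta$ be the operator that any $y\in\tilde H$ induces on the homology $H_i(H,\Pi)$. Then
$$L_n(\Theta_{\tilde\Pi})=\sum_i(-1)^i\tr(\vartheta\mid H_i(H,\Pi)).$$

(ii) If $\Theta$ is an invariant distribution of level $\le n$, then $L_{n'}(\Theta)=L_n(\Theta)$ for all $n'\ge n$.}

\pf Let $\Pi$ be any smooth representation of $\bG$ of level $\le n$. Consider the complex of oriented chains on $\cX$ with coefficients $\sigma\mapsto\Pi^{U^n_\sigma\times1}$. By [MS, Theorem 2.4 and \S2.2], on a convex subcomplex this chain complex is a resolution of the sum of the spaces attached to the vertices. In our case that sum is
$$\Pi_n=\sum_{h\in H}\Pi^{hK_nh^{-1}\times1}.$$
The terms of the complex are projective for the diagonal action of $H$, being compactly induced from the groups $H_\sigma$. So $H_*(H,\Pi_n)$ is computed by the complex of coinvariants
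$$C^n(\Pi)=\bigoplus_{\sigma\in H\backslash\cX}\Pi^{H_\sigma\bU^n_\sigma}.$$

The space $\Pi$ is spanned by vectors $v$ fixed by some $gK_ng^{-1}\times1$. For such a $v$, Lemma 3.2 gives $e_{K_n^H}v=e_{K_n^H}e_{hK_nh^{-1}}v\in\Pi_n$, where all groups act through the first factor. Thus the $H\times H$-module $\Pi/\Pi_n$ has no $K_n^H$-fixed vector for the first factor, and it has level $\le n$ for the second. The Bernstein centre of $H$ acts on the homology of the diagonal through either factor. The two actions differ by $h\mapsto h^{-1}$, which fixes the idempotent of level $n$. So this idempotent acts both as $0$ and as $1$, and $H_*(H,\Pi/\Pi_n)=0$. We conclude:

\smallskip
(1) $C^n(\Pi)$ computes $H_*(H,\Pi)$, and $C^n(\Pi)\to C^{n'}(\Pi)$ is a quasi-isomorphism for $n'\ge n$.

\smallskip
In case (i), the complex $C^n(\Pi)$ is finite-dimensional, and $\vartheta$ permutes its summands. It preserves the summand of $\sigma$ exactly when $\tilde H_\sigma\ne\emptyset$. It then acts there by $\mathrm{sgn}(y|\sigma)\tilde\Pi(y)$ for $y\in\tilde H_\sigma$. The trace of $\tilde\Pi(y)$ on that summand is the mean value of $\Theta_{\tilde\Pi}$ on $\tilde H_\sigma\bU_\sigma^n$. This proves (i).

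For (ii), take $\Pi=E_n\cH$. The summands $e_{H_\sigma\bU_\sigma^{n'}}E_n\cH$ of $C^{n'}=C^{n'}(\Pi)$ are finitely generated projective right $\cH$-modules. Left translation by $y\in\tilde H$ gives a chain map $\vartheta:C^{n'}\to C^{n'}\otimes_\cH\tilde\cH$, compatible with the maps in (1).

If $P$ is a finitely generated projective module, a map $P\to P\otimes_\cH\tilde\cH$ is given by a matrix over $\tilde\cH$. Apply $\Theta$ to the sum of its diagonal entries. Since $\Theta(f*\varphi)=\Theta(\varphi*f)$ for $f\in\cH$ and $\varphi\in\tilde\cH$, the result is independent of choices and additive in exact sequences; it is the Hattori--Stallings trace. A bounded acyclic complex of projective modules splits. So the alternating sum of these traces is invariant under quasi-isomorphisms, and it is the same for $C^n$ and $C^{n'}$. The diagonal entry at $\sigma$ is $\mathrm{sgn}(y|\sigma)\,E_n\,y\,e_{H_\sigma\bU^{n'}_\sigma}$ for $y\in\tilde H_\sigma$, and it is $0$ if there is no such $y$. As $\Theta\circ E_n=\Theta$, the alternating sum is $L_{n'}(\Theta)$. $\square$

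\section{Bilinear forms and $\epsilon$ factors}

In this section $\tilde\pi$ and $\tilde\rho$ are as in the main theorem.

\subsection{Vanishing of higher homology}

\stmt{Lemma}{The space $H_i(H,\pi\otimes\rho)$ is zero for $i>0$ and has dimension $1$ for $i=0$.}

\pf By [BZ, 3.5], $\pi|_H$ has a filtration with graded pieces $|\det|^{1/2}\pi^{(j)}\times\mathcal G_{j-1}$ for $1\le j\le d$. Here $\pi^{(j)}$ is the $j$-th derivative, and $\mathcal G_{j-1}$ is the compactly induced Gelfand--Graev representation of $GL_{j-1}$. By Frobenius reciprocity, the $j$-th piece contributes the homology of $GL_{d-j}\times GL_{j-1}$ with coefficients in $(|\det|^{1/2}\pi^{(j)}\boxtimes\mathcal G_{j-1})\otimes\rho_P$, where $\rho_P$ is the normalized Jacquet module.

Suppose $j<d$. By Casselman's criterion, the central element $\varpi\in GL_{d-j}$ has eigenvalues of modulus $\le1$ on $\pi^{(j)}$ and on $\rho_P$. Its eigenvalues on the coefficients thus have modulus $<1$, and all the homology vanishes. For $j=d$ the piece is $\mathcal G_m$, since $\pi$ is generic. It contributes the Whittaker coinvariants of $\rho$, a line in degree $0$. $\square$

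\subsection{The action of $\vartheta$}

\stmt{Lemma}{The operator $\vartheta$ acts on $H_0(H,\pi\otimes\rho)$ by the scalar $\epsilon_\nu(\tilde\pi,\tilde\rho)$.}

\pf Let $e\mapsto W_e$ and $f\mapsto W'_f$ be the Whittaker models of $\pi$ and $\rho$ for $\psi$ and $\psi^{-1}$. Let $w_j$ be the antidiagonal permutation matrix of size $j$. For a function $W$ on $GL_j$, put $\check W(g)=W(w_j{}^tg^{-1})$. Let $\beta(W,W')$ be the value at $s=1/2$ of the entire function
$$L(s,\pi\times\rho)^{-1}\int_{N_H\backslash H}W(h)W'(h)|\det h|^{s-1/2}dh,$$
where $N_H$ is the upper unipotent subgroup of $H$. By [JPSS, Theorem 2.7], $\beta$ is a nonzero $H$-invariant form, and
$$\beta(\check W_e,\check W'_f)=\omega_\rho(-1)^{d-1}\epsilon(1/2,\pi\times\rho,\psi)\,\beta(W_e,W'_f).\leqno(1)$$

For $j=d$ and $j=m$, put $s_j=\diag((-1)^{i+d/2})_{i\le j}$. The matrix of $\bt_j$ is $w_js_j$, and $\theta_j(g)=w_js_j{}^tg^{-1}s_jw_j$. We have $(s_dw_d)^2=-1$ and $(s_mw_m)^2=1$. The element $s_m$ is fixed by $\theta_m$ and exchanges $\xi$ and $\xi^{-1}$, so $w(\tilde\rho)$ is the same for $\psi$ and $\psi^{-1}$.

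Take $y=\bt_m$. In $\tilde G$ we have $y=\bt_dg_0$, with $g_0=s_dw_d\diag(w_ms_m,\mu)$. Put $z=(-1)^{d/2}\mu$, and for $h\in H$ put $h'=zs_mhw_ms_m\in H$. Then $\theta_d(h)g_0=-z\,w_d{}^th'^{-1}$ in $G$, and $\theta_m(h)=z\,w_m{}^th'^{-1}$ in $H$. Therefore
$$W_{\tilde\pi(y)e}(h)=w(\tilde\pi)\,\omega_\pi(-z)\,\check W_e(h'),\qquad W'_{\tilde\rho(y)f}(h)=w(\tilde\rho)\,\omega_\rho(z)\,\check W'_f(h').$$
The map $h\mapsto h'$ preserves the measure of $N_H\backslash H$. By (1), $y$ multiplies $\beta$ by
$$w(\tilde\pi)\,w(\tilde\rho)\,(\omega_\pi\omega_\rho)(-z)\,\epsilon(1/2,\pi\times\rho,\psi).$$
This is 2.1(1), because $[m/2]=d/2-1$. $\square$

\section{Test quasi-characters}

Fix a semisimple $x\in\tilde H$. It gives decompositions $W=W'\oplus W''$ and $V=W'\oplus V''$, where $V''=W''\oplus Fv_d$ and $\dim W''$ is odd. Let $H'$ be the centralizer of $x'$. The centralizers of $x$ in $H$ and in $\bG$ are
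$$Z=H'\times O(W''),\qquad\bZ=(H'\times O(V''))\times Z.$$
Their Lie algebras are $\fh_x$ and $\bg_x=\fg_x\oplus\fh_x$. For $A=(A',A'')\in\fg_x=\fh'\oplus\so(V'')$, let $A_W$ be its $W$-block. This is the orthogonal projection of $A$ on $\fh_x$.

\subsection{Construction and level}

Let $\cS_x$ be the space of $\bZ$-invariant elements of $\cS(\bg_x)$, and let $\Phi\in\cS_x$. We shall see that $\hat\Phi$ has compact support modulo conjugation. For large even $k$ there is therefore a quasi-character $\Theta_k$ on $\tilde\bG$, supported in $\Omega$, such that
$$\Theta_k(xe^X)=\hat\Phi(\varpi^{-k}X)\qquad(X\in\omega).$$

\stmt{Lemma}{The support of $\hat\Phi$ is compact modulo conjugation. There is an integer $c_0$ such that $\Theta_k$ has level $\le k+c_0$ for all large even $k$.}

\pf By linearity, assume that $\Phi$ is supported on the conjugates of a single Cartan subalgebra, with torus $T$. Write $T_Y$ for the torus centralizing a regular element $Y$. Choose $f\in C_c^\infty(\bg_x)$, with support inside that of $\Phi$, such that $\Phi(Y)=\int_{T_Y\backslash\bZ}f(z^{-1}Yz)\,dz$.

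Let $B_i$ be the set of $g\in\bG$ such that the entries of $g^{\pm1}$ have valuation $\ge-i$, and put $b_i=\vol(T\cap B_i)$. Then $b_i$ is asymptotic to a constant times a power of $i$. So $b_i^{-1}\vol\{t\in T:g_1tg_2\in B_i\}$ tends to $1$, uniformly for $g_1,g_2$ in a compact set. With Weyl's formula this gives, for $\varphi\in C_c^\infty(\bg_x)$,
$$\int\hat\Phi\varphi=\int f(Y)\int_{T_Y\backslash\bZ}\hat\varphi(z^{-1}Yz)\,dz\,dY=\lim_ib_i^{-1}\int_{\bZ\cap B_i}\int\hat f(X)\varphi(z^{-1}Xz)\,dX\,dz.$$
So $\hat\Phi$ is supported in the closure of the set of conjugates of the support of $\hat f$.

Now let $\varphi\in\tilde\cH$. For $g\in\bG$, put $\varphi_g(X)=\varphi(g^{-1}xe^{\varpi^kX}g)$ if $\varpi^kX\in\omega$, and $\varphi_g(X)=0$ otherwise. This function vanishes for $g$ outside a compact subset of $\bZ\backslash\bG$. Up to a constant factor, $\Theta_k(\varphi)$ equals
$$\int_{\bZ\backslash\bG}\int\hat\Phi\varphi_g\,dg=\int f(Y)\int_{T_Y\backslash\bG}\hat\varphi_g(Y)\,dg\,dY=\lim_ib_i^{-1}\int_{B_i}\int\hat f(X)\varphi_g(X)\,dX\,dg.$$
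Each $B_i$ is a finite union of cosets $\bK g$. So $\Theta_k$ is a weak limit of linear combinations of conjugates of one measure $M_k$, namely the image of $\hat f(\varpi^{-k}X)\,d\kappa\,dX$ under the map $(\kappa,X)\mapsto\kappa^{-1}xe^X\kappa$, where $\kappa\in\bK$.

This map is a submersion which does not depend on $k$. The density is supported in a fixed compact set and is constant on balls of radius $|\varpi|^{k+O(1)}$. By 1.1(1), $M_k$ is left invariant under $\bK_n$, where $n=k+c_0$ and $c_0$ is independent of $k$. Finally, $e_J*(1-E_n)\varphi=0$ for every conjugate $J$ of $\bK_n$. So every conjugate of $M_k$ annihilates $(1-E_n)\varphi$, and so does $\Theta_k$. $\square$

\subsection{Computation of $L_n(\Theta_k)$}

For generic $A\in\fg_x$, the element $A'$ is regular in $\fh'$ and $v_d$ is a cyclic vector for $A''$. The stabilizer of $A$ in $Z$ is then a maximal torus $T_A$ of $H'$. Put $\chi(A)=\vol(T_A)^{-1}$ if $T_A$ is compact, and $\chi(A)=0$ otherwise. Give $Z\backslash\fg_x$ the quotient of the Haar measure by the measures on the orbits $T_A\backslash Z$, and put
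$$\ell(\Phi)=\int_{Z\backslash\fg_x}\Phi(A,-A_W)\,\chi(A)\,dA.$$

\stmt{Proposition}{This integral converges absolutely. For all large even $k$ and all $n\ge k+c_0$,
$$L_n(\Theta_k)=|\varpi|^{k\dim\fh_x}D^{\tilde H}(x)\,\ell(\Phi).$$}

\pf By linearity assume $\Phi\ge0$. Fix $c\ge c_0$, take $n=k+c$, and let $k$ tend to infinity. For $y\in\tilde H_\sigma$, let $\bar\Theta_\sigma(y)$ be the mean value of $\Theta_k$ on $y\bU_\sigma^n$. For large $k$ it vanishes outside $\Omega$.

Cover $\tilde H_\sigma\cap\Omega$ by finitely many compact open subsets of $\Omega$, each with a submersion $p$ to $\omega$ such that $y$ is conjugate to $xe^{p(y)}$. By 1.1(1), for large $k$,
$$\bar\Theta_\sigma(y)=(\hat\Phi*e_\Lambda)(\varpi^{-k}p(y)),\qquad\Lambda=\varpi^cdp_y(y\bu_\sigma).\leqno(1)$$
Only finitely many lattices $\Lambda$ occur, and they do not depend on $k$. The function $\hat\Phi*e_\Lambda$ is the Fourier transform of $\Phi\mathbf 1_{\Lambda^\perp}\in C_c^\infty(\bg_x)$, so it has compact support. Hence the support of $\bar\Theta_\sigma$ in $\tilde H_\sigma$ shrinks to the set $p=0$, which is the intersection of $\tilde H_\sigma$ with the $H$-class of $x$. This class is closed, so the simplices of $\cX$ stable under $x$ form finitely many $Z$-orbits. Descent on $\tilde H$ now gives, for large $k$,
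$$L_n(\Theta_k)=D^{\tilde H}(x)\sum_{\sigma\in Z\backslash\cX,\ x\sigma=\sigma}\frac{\varepsilon_\sigma}{\vol(Z\cap H_\sigma)}\int\bar\Theta_\sigma(xe^X)\,dX.$$
The integral is over a fixed small neighbourhood of $0$ in $\fh_x$.

Near $x$, choose $p$ so that $p(e^{-Y}xe^Xe^Y)=X$ for $X\in\bg_x$ and $Y\in\bg_x^\perp$. In (1) the lattice $\Lambda$ is then the orthogonal projection of $\varpi^c\bu_\sigma$ on $\bg_x$. So $(A,B)\in\Lambda^\perp$ if and only if $\varpi^cA$ preserves $R$ and $\varpi^cB$ preserves $R\cap W$, for all vertices $R$ of $\sigma$. For $B=-A_W$, the second condition follows from the first. The orthogonal of the diagonal $\fh_x$ in $\bg_x$ consists of the pairs $(A,-A_W)$. By Fourier inversion,
$$\int\bar\Theta_\sigma(xe^X)\,dX=|\varpi|^{k\dim\fh_x}\int_{\{A\in\fg_x\,:\,\sigma\subset\cX(\varpi^cA)\}}\Phi(A,-A_W)\,dA.$$
These integrals are finite. Exchanging the sum and the integral, we obtain
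$$L_{k+c}(\Theta_k)=|\varpi|^{k\dim\fh_x}D^{\tilde H}(x)\int_{Z\backslash\fg_x}\Phi(A,-A_W)\,\chi_c(A)\,dA,\leqno(2)$$
$$\chi_c(A)=\sum_\sigma\frac{(-1)^{\dim\sigma^x}}{\vol(T_A\cap H_\sigma)}.$$
Here $\sigma$ runs over the $T_A$-orbits of $x$-stable simplices of $\cX(\varpi^cA)$. The volumes are bounded, so absolute convergence forces this sum to be finite for almost every $A$ that contributes.

The sets $\sigma^x$ are the cells of the fixed set $C$ of $x$ in $\cX(\varpi^cA)$. This set is convex, hence empty or contractible. Let $T_0\simeq\mathbb Z^j$ be a discrete cocompact subgroup of $T_A$. It acts freely on the cells, and $\chi_c(A)$ is the Euler characteristic of $T_0\backslash C$ divided by $\vol(T_A/T_0)$. If $C\neq\emptyset$, then $T_0\backslash C$ has the homotopy type of a real torus of dimension $j$. So $\chi_c(A)=\chi(A)$ if $C\ne\emptyset$, and $\chi_c(A)=0$ otherwise.

Suppose that $T_A$ is compact. It contains $x^\natural$, so $x$ has bounded orbits and fixes a point of $\cX$. That point lies in $C$ for large $c$. Thus $\chi_c$ increases to $\chi$.

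By Lemma 5.1 and Proposition 3.3(ii), the left side of (2) does not depend on $c\ge c_0$. Comparing two values of $c$ for large $k$, we see that the integral in (2) does not depend on $c$ either. By monotone convergence it equals $\ell(\Phi)$. Now take $c=c_0$ and apply Proposition 3.3(ii) once more. $\square$

\section{The geometric side}

\subsection{Statement of the theorem}

Let $\Theta$ be a quasi-character on $\tilde\bG$. For $t\in\cC$, let $c_\Theta(t)$ be the coefficient of $\cO_\mu\times\cO_\reg$ at $t$. Put
$$L_\geom(\Theta)=\frac12\int_\cC c_\Theta(t)\,D^{\tilde H}(t)\,dt.$$

\stmt{Theorem}{This integral converges absolutely, and $L_n(\Theta)=L_\geom(\Theta)$ for all large $n$.}

\subsection{Descent, homogeneity and convergence}

Keep the notation of Section 5. Let $\cC_x$ be the set of $Z$-classes of semisimple $X=(X',X'')\in\fh_x$ such that $xe^{\lambda X}\in\cC$ for small $\lambda\ne0$. This means that the kernel of $X''$ in $W''$ is split, and that the centralizer of $X$ in $Z$ is the product of the orthogonal group of this kernel and an anisotropic torus $T$. Give $\cC_x$ the measure that is locally $\vol(T)^{-1}dX$ on the Lie algebra of $T$. For a $\bZ$-invariant quasi-character $\Psi$ on $\bg_x$, define $c_\Psi(X)$ as in 6.1, and put
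$$\ell_\geom(\Psi)=\frac12\int_{\cC_x}c_\Psi(X)\,D^{\fh_x}(X)\,dX.$$
If $\Theta$ is supported in $\Omega$ and corresponds to $\Psi$, then by 1.2
$$L_\geom(\Theta)=D^{\tilde H}(x)\,\ell_\geom(\Psi).\leqno(1)$$

Let $\fz$ be the centre of $\fh'$. Write $\fh_x=\fz\oplus\fh_1$ and $\bg_x=\fz^2\oplus\bg_1$, where
$$\fh_1=\fh'_{\rm der}\oplus\so(W''),\qquad\bg_1=\fh'_{\rm der}\oplus\so(V'')\oplus\fh_1.$$
Since $\dim W''$ is odd, $\fh_1$ is semisimple. Hence:

\smallskip
(2) For semisimple $X\in\fh_x\cap\omega$, the centralizer of $xe^X$ in $\bG$ has smaller dimension than $\bZ$, unless $X\in\fz$.

\smallskip
A regular orbit of $\so_{2l+2}\oplus\so_{2l+1}$ has dimension $2l(l+1)+2l^2=2\dim\so_{2l+1}$. This has two consequences. The first is:

\smallskip
(3) Every nilpotent orbit $\cO$ of $\bg_x$ satisfies $\frac12\dim\cO\le\dim\fh_1$. Equality holds only if $H'$ is a torus and $\cO$ is regular.

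\smallskip
For the second, let $\lambda$ be a square, and put $\Psi^\lambda(S+X_1)=\Psi(S+\lambda^{-1}X_1)$ for $S\in\fz^2$ and $X_1\in\bg_1$.

\smallskip
(4) The measure $c_{\Psi^\lambda}D^{\fh_x}dX$ is $|\lambda|^{\dim\fh_1}$ times the image of $c_\Psi D^{\fh_x}dX$ under dilation of $\fh_1$ by $\lambda$.

\smallskip
Indeed, let $s=\dim\so(\ker X'')$. The coefficient, the discriminant and $dX$ contribute the powers of $|\lambda|$ with exponents $s$, $\dim\fh_x-\dim T-s$ and $\dim T-\dim\fz$. Dilating $\fz^2$ as well contributes the further exponent $\dim\fz$. So the test quasi-characters satisfy
$$L_\geom(\Theta_k)=|\varpi|^{k\dim\fh_x}D^{\tilde H}(x)\,\ell_\geom(\hat\Phi).\leqno(5)$$

We now prove absolute convergence, which also justifies (1) and (5). Since $\cC$ is relatively compact, it suffices to work near each $x$, and we use induction on $\dim\bZ$. We may assume that $\Psi$ is a combination of the $\hat j_\cO$ with $\dim\cO=2i$, for a single $i$. Take a small neighbourhood $\omega_0\times\omega_1$ of $0$ in $\fz\oplus\fh_1$, defined by bounds on the eigenvalues. The part of $\cC_x$ inside $\omega_0\times\{0\}$ has finite measure, and the integrand is constant there. By (2), the induction hypothesis and compactness, the shell $\omega_0\times(\omega_1-\varpi^2\omega_1)$ has finite absolute mass. By (4) and 1.3(1), the masses of the successive shells form a geometric series of ratio $|\varpi^2|^{\dim\fh_1-i}$. It converges if $i<\dim\fh_1$. If $i=\dim\fh_1$, then $\fh_1=\so(W'')$ and the orbits are regular, by (3). For $X\in\cC_x$, a nonzero $X''$ has an eigenvalue outside $F$. So in this case the shells have mass zero, by 1.3(5).

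\subsection{The regular orbits}

\stmt{Lemma}{Suppose that $H'$ is a torus and that $W''$ is split. Let $\Phi=\Phi_0\otimes\Phi_V\otimes\Phi_W\in\cS_x$, according to the decomposition $\bg_x=\fz^2\oplus\so(V'')\oplus\so(W'')$. If $\Phi_W$ is supported on split elements, then $\ell(\Phi)=\ell_\geom(\hat\Phi)$.}

\pf Both sides vanish unless $H'$ is compact, so assume that it is. By 1.3(5), only the points with $X''=0$ contribute to $\ell_\geom(\hat\Phi)$. Both sides then contain the factor
$$\tfrac12\vol(H')^{-1}\int_\fz\Phi_0(S,-S)\,dS=\tfrac12\vol(H')^{-1}\int_\fz\hat\Phi_0(S,S)\,dS.$$
In $\ell(\Phi)$, the $\frac12$ comes from the index of $SO(W'')$ in $O(W'')$. It remains to prove that
$$\int_{SO(W'')\backslash\so(V'')}\Phi_V(A)\,\Phi_W(-A_W)\,dA=c_{\cO_\mu}(\hat\Phi_V)\,c_{\cO_\reg}(\hat\Phi_W).\leqno(1)$$

The left side is the integral of $\Phi_V(A)\Phi_W(B)$ over the fibre $A_W+B=0$, modulo $SO(W'')$. Disintegrate $dA\,dB$ into Liouville measures on products of two regular orbits. Such a product has dimension $2\dim SO(W'')$, and $A_W+B$ is its moment map. Consider a zero of this map with trivial stabilizer. There, the tangent space to the $SO(W'')$-orbit is Lagrangian, and the differential of the moment map identifies the normal space with its dual. The Liouville measure is thus the product of the Haar measure along the orbit and the self-dual measure of $\so(W'')$. So each orbit of zeros has mass $1$, and the left side of (1) equals
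$$\iint\Phi_V(A)\,\Phi_W(-B)\,n(A,B)\,d^\flat A\,d^\flat B.$$
Here $n(A,B)$ is the number of $SO(W'')$-orbits in the class of $A$ whose $W$-block lies in the class of $B$. A split regular $B$ is conjugate to $-B$, and $\Gamma_{\cO_\reg}(B)=1$ by 1.3(3). In view of 1.3(2), it suffices to prove that
$$n(A,B)=\Gamma_{\cO_\mu}(A)\quad\text{for $B$ split regular and $A$ generic.}\leqno(2)$$

Write $\dim V''=2l+2$ and denote the form by $(\,,)$. Consider the following condition on an invertible regular semisimple $A$:

\smallskip
$(*)$ there is $u\in V''$ such that $(A^iu,A^iu)=0$ for $i<l$ and $(A^lu,A^lu)=\mu$.

\smallskip
These values and the characteristic polynomial determine the Gram matrix of $u,Au,\dots,A^{2l+1}u$. That matrix is nonsingular. Its even block is antitriangular with antidiagonal entries $\pm\mu$, and its odd block is obtained from the even one by the invertible operator $-A^2$. So two elements which satisfy $(*)$ and have the same characteristic polynomial are conjugate under $O(V'')$.

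Let $N\in\cO_\mu$. The algebra $\mathfrak b$ of 1.3(3) is the stabilizer of the isotropic flag spanned by $u,Nu,\dots,N^{l-1}u$, for a suitable $u$. The vector $N^lu$ is orthogonal to this flag, and we may assume $(N^lu,N^lu)=\mu$. For $A\in N+\mathfrak b$ and $i\le l$, the vector $A^iu$ equals $N^iu$ modulo the preceding ones. So $A$ satisfies $(*)$. Since $\Gamma_{\cO_\mu}$ is invariant under $O(V'')$, it follows that $(*)$ implies $\Gamma_{\cO_\mu}(A)=1$.

Now choose a basis $(z_i)_{|i|\le l}$ of $W''$ with $Bz_i=b_iz_i$ and $b_{-i}=-b_i$. Normalize it by $(z_i,z_{-i})=1$ for $i\ne0$, and put $a=(z_0,z_0)$. An element $A$ with $A_W=B$ is determined by the vector $Av_d=\sum s_iz_i$, and
$$\frac{\det(\lambda-A)}{\det(\lambda-B)}=\lambda+\frac1\mu\Big(\frac{as_0^2}{\lambda}+\sum_{i=1}^l\frac{2\lambda s_is_{-i}}{\lambda^2-b_i^2}\Big).$$
The Pfaffian of $A$ is a nonzero constant times $s_0$. So $s_0$ and the products $s_is_{-i}$ are coordinates on the space of invariants of $\so(V'')$. For generic invariants they are nonzero, and the corresponding elements $A$ form a single orbit under the split torus centralizing $B$.

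These elements satisfy $(*)$. If $l=0$, take $u=v_d$. Otherwise note that $Az_i=b_iz_i-\mu^{-1}s_{-i}v_d$ for $i>0$. By Vandermonde's determinant, there is $u=\sum_{i>0}u_iz_i$ such that $\sum_{i>0}u_is_{-i}b_i^j$ is $0$ for $j<l-1$ and is $-\mu$ for $j=l-1$. Then $A^ju=B^ju$ for $j<l$, and $A^lu=B^lu+v_d$. This gives $(*)$.

Thus, among the classes with given generic invariants, exactly one has $n(A,B)\ne0$. For that class, $n(A,B)=1$ and $\Gamma_{\cO_\mu}(A)=1$. By 1.3(3), the germ vanishes on the other classes. This proves (2). $\square$

\subsection{Proof of Theorem 6.1}

Call $\Theta$ \emph{good} if $L_n(\Theta)=L_\geom(\Theta)$ for all large $n$. Good quasi-characters form a vector space. Both sides depend only on the restriction of $\Theta$ to a fixed compact set of classes, so we may assume that its support is compact modulo conjugation.

Let $j(\Theta)$ be the largest dimension of $\bg_x$ for semisimple $x\in\tilde H$ in the support of $\Theta$. If there is no such $x$, put $j(\Theta)=-1$. In that case the support misses $\tilde H$, and both sides vanish for large $n$. Now let $j\ge0$, and assume that every $\Theta$ with $j(\Theta)<j$ is good.

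Let $x\in\tilde H$ be semisimple with $\dim\bg_x=j$. Fix a lattice $\Lambda\subset\fz$, and let $\Phi_0$ be the function on $\fz^2$ such that $\hat\Phi_0=\mathbf 1_{\Lambda\times\Lambda}$. We first show:

\smallskip
(1) For every $\bZ$-invariant $\Phi_1\in\cS(\bg_1)$, the test quasi-characters $\Theta_k$ attached to $\Phi_0\otimes\Phi_1$ are good for large even $k$.

\smallskip
Put $\partial(\Phi_1)=\ell(\Phi_0\otimes\Phi_1)-\ell_\geom(\hat\Phi_0\otimes\hat\Phi_1)$. By Proposition 5.2 and 6.2(5), for large $k$ the quasi-character $\Theta_k$ is good if and only if $\partial(\Phi_1)=0$. If $\hat\Phi_1$ vanishes near $0$, then $j(\Theta_k)<j$ by 6.2(2), so $\partial(\Phi_1)=0$. Hence $\partial(\Phi_1)$ is a linear function of the coefficients $c_\cO(\hat\Phi_1)$.

Replace $\Phi_1(Y)$ by $|\lambda|^{\dim\bg_1}\Phi_1(\lambda Y)$, where $\lambda$ is a square. This replaces $\hat\Phi_1(X)$ by $\hat\Phi_1(\lambda^{-1}X)$. It multiplies $\ell$ by $|\lambda|^{\dim\fh_1}$, by a change of variables, and it multiplies $\ell_\geom$ by the same factor, by 6.2(4). It multiplies $c_\cO$ by $|\lambda|^{\dim\cO/2}$. So $\partial$ involves only orbits with $\frac12\dim\cO=\dim\fh_1$. By 6.2(3), we have $\partial=0$ unless $H'$ is a torus and $W''$ is split, and in that case $\partial$ involves only regular orbits. By 1.3(2), the functions $\Phi_V\otimes\Phi_W$ of Lemma 6.3 realize every family of regular coefficients. Since $\partial$ vanishes on them, $\partial=0$. This proves (1).

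Now suppose $j(\Theta)=j$. By a partition of unity and the induction hypothesis, we may assume that $\Theta$ is supported in a neighbourhood $\Omega$ of a point $x$ as above. By 6.2(2), the semisimple classes of $\tilde H\cap\Omega$ whose centralizer has dimension $j$ are those of the points $xe^S$, for $S$ in the compact set $\fz\cap\omega$. All these points have centralizer $\bZ$.

Fix such an $S$. By 1.3(1), the expansion of $\Theta$ at $xe^{S'}$ is the same for all $S'\in\fz$ near $S$. By 1.3(2), we can choose finitely many $\Phi_1$ whose transforms give a basis of the $\bZ$-invariant germs at $0$. Apply (1) at the point $xe^S$, with $k$ large, and take a suitable linear combination. We obtain a good quasi-character $\Theta^S$ supported in $\Omega$. It agrees with $\Theta$ near $xe^{S'}$ for $S'\in S+\varpi^k\Lambda$, and it vanishes near the other points $xe^{S'}$.

Two balls $S+\varpi^k\Lambda$ are nested or disjoint, so finitely many of them partition $\fz\cap\omega$. Subtracting the corresponding $\Theta^S$ from $\Theta$ leaves a quasi-character $\Theta'$ with $j(\Theta')<j$. So $\Theta'$ is good, and therefore so is $\Theta$. $\square$

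\section{Proof of the integral formula}

By Lemma 2.3, we may assume that $d$ is even and $r=0$. The proof of that lemma identifies the integrands, so the reduction also applies to absolute convergence.

Put $\Theta=\Theta_{\tilde\pi}\otimes\Theta_{\tilde\rho}$. For $t\in\cC$ the form $t''$ has odd dimension, so the index in 2.2(1) is $2$. Thus $L_\geom(\Theta)=\epsilon_{\geom,\nu}(\tilde\pi,\tilde\rho)$. For large $n$, Proposition 3.3(i) and Lemmas 4.1 and 4.2 give $L_n(\Theta)=\epsilon_\nu(\tilde\pi,\tilde\rho)$. By Theorem 6.1, the integral converges absolutely and the two numbers are equal. $\square$

\section*{Bibliography}
\begingroup\small\parindent=0pt\parskip=2pt

[AS] A. Aizenbud, E. Sayag: {\it Homological multiplicities in representation theory of $p$-adic groups}, Math. Z. 294 (2020).

[B] J. Bernstein (written by P. Deligne): {\it Le ``centre'' de Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann (1984).

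[BP1] R. Beuzart-Plessis: {\it Expression d'un facteur epsilon de paire par une formule int\'egrale}, Canad. J. Math. 66 (2014); arXiv:1212.1082.

[BP2] R. Beuzart-Plessis: {\it A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).

[BZ] I. N. Bernstein, A. V. Zelevinsky: {\it Induced representations of reductive $p$-adic groups I}, Ann. Sci. ENS 10 (1977).

[C] L. Clozel: {\it Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987).

[Ch] R. Chen: {\it Ext-analogues of Gan--Gross--Prasad models vanish for tempered representations}, arXiv:2303.12619.

[CS] K. Y. Chan, G. Savin: {\it A vanishing Ext-branching theorem for $(GL_{n+1}(F),GL_n(F))$}, Duke Math. J. 170 (2021).

[HC] Harish-Chandra: {\it Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. Sally, AMS University Lecture Series 16 (1999).

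[HL] G. Henniart, B. Lemaire: {\it Repr\'esentations des espaces tordus sur un groupe r\'eductif connexe $p$-adique}, Ast\'erisque 386 (2017).

[JPSS] H. Jacquet, I. Piatetski-Shapiro, J. Shalika: {\it Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

[K1] R. Kottwitz: {\it Tamagawa numbers}, Ann. of Math. 127 (1988).

[K2] R. Kottwitz: {\it Transfer factors for Lie algebras}, Represent. Theory 3 (1999).

[KMS] S. Kato, A. Murase, T. Sugano: {\it Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. 55 (2003).

[L] Z. Luo: {\it A local trace formula for the local Gan--Gross--Prasad conjecture for special orthogonal groups}, arXiv:2009.13947.

[MS] R. Meyer, M. Solleveld: {\it Resolutions for representations of reductive $p$-adic groups via their buildings}, J. reine angew. Math. 647 (2010); arXiv:0902.4856.

[MuS] A. Murase, T. Sugano: {\it Shintani functions and automorphic $L$-functions for $GL(n)$}, Tohoku Math. J. 48 (1996).

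[NV] P. Nelson, A. Venkatesh: {\it The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).

[P] D. Prasad: {\it Ext-analogues of branching laws}, Proc. ICM 2018; arXiv:1306.2729.

[Sh] D. Shelstad: {\it A formula for regular unipotent germs}, Ast\'erisque 171--172 (1989).

[SS] P. Schneider, U. Stuhler: {\it Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IHES 85 (1997).

[SV] Y. Sakellaridis, A. Venkatesh: {\it Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

[W1] J.-L. Waldspurger: {\it Calcul d'une valeur d'un facteur $\epsilon$ par une formule int\'egrale}, Ast\'erisque 347 (2012); arXiv:0910.2294.

[W2] J.-L. Waldspurger: {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compositio Math. 146 (2010); arXiv:0902.1875.

[W3] J.-L. Waldspurger: {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2\`eme partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012).

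\endgroup
\end{document}
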